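\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pui}{\{\!\{\varpi\}\!\}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
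\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Infinite Tate--Shafarevich sets over complex function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Borel--Serre finiteness theorem for Tate--Shafarevich sets of semisimple groups holds over the function field of a complex variety if and only if the variety has dimension at most two. From dimension four on, it fails for an absolutely almost simple, simply connected group, even if the variety is rational. Over a very general product of three elliptic curves it fails in every Killing--Cartan type. In particular, the everywhere local reduced norms of an algebra of prime degree can form an infinite group modulo the global ones. We also determine the types for which every threefold carries only finitely many forms with good reduction.
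\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a linear algebraic group over a field $K$. If $K$ is a number field, then by a theorem of Borel and Serre \cite{BS} only finitely many $G$-torsors become trivial over all completions of $K$. Chernousov, Rapinchuk and Rapinchuk conjectured an analogue for reductive groups over finitely generated fields, together with the finiteness of the set of forms with good reduction; see \cite{RR20}. The same two problems arise in the geometric setting, where $K$ is the function field of a variety over a field with small Galois group, such as $\C$. For tori, both have a positive answer there in every dimension by \cite{RR23}, and I.~Rapinchuk \cite{Ra26} has recently treated the higher Tate--Shafarevich groups of tori as well. For semisimple groups, the case of complex surfaces is understood through \cite{CGP,dJHS}. In the opposite direction, infinite Tate--Shafarevich sets occur over certain function fields of curves over complete fields \cite{CHHKPS}, and Auel--Suresh \cite{AS} showed that the Hasse principle for isotropy of quadratic forms fails over all complex function fields of dimension at least two.

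We settle the finiteness problem for semisimple groups over all complex function fields. Put
$$\Sha(K,G):=\ker\Big(H^1(K,G)\longrightarrow\prod_v H^1(K_v,G)\Big),$$
where $v$ runs through all discrete valuations of rank one of $K$.

\begin{theorem}\label{thm:main}
Let $K$ be the function field of a complex variety of dimension $n$.
\begin{enumerate}
\item\label{it:low} If $n\leq2$, then $\Sha(K,G)$ is finite for every semisimple $K$-group $G$.
\item\label{it:three} If $n\geq3$, then $\Sha(K,G)$ is infinite for some simply connected semisimple $K$-group $G$.
\item\label{it:four} If $n\geq4$, then the group in \eqref{it:three} can be chosen absolutely almost simple.
\end{enumerate}
\end{theorem}

Item \eqref{it:low} is a known consequence of Serre's Conjecture II, which we include to show that \eqref{it:three} is sharp. Items \eqref{it:three} and \eqref{it:four} remain true for any smaller set of valuations, for instance the one given by the prime divisors on a model of $K$. The torsors in \eqref{it:four} have distinct automorphism groups, and this leads to the next statement.

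\begin{corollary}\label{cor:main}
For every $n\geq4$, there are infinitely many pairwise non-isomorphic absolutely almost simple groups over $\C(x_1,\dots,x_n)$ which are isomorphic to each other over every completion. In particular, they all have good reduction outside one fixed divisor of $\CP^n$.
\end{corollary}

The closest earlier results concern algebraic cycles. Following Schoen \cite{Schoen} and Rosenschon--Srinivas \cite{RS}, Totaro \cite{Totaro} proved that $\CH^2(X)/\ell$ is infinite for all primes $\ell$ if $X$ is a very general principally polarized abelian threefold, and Diaz \cite{Diaz} proved the same for very general products of three elliptic curves. Equivalently, the unramified cohomology $H^3_{nr}(X,\Z/\ell)$ is infinite. Since $\C(X)$ is a $C_3$-field, each class in $H^3_{nr}(X,\Z/2)$ is the invariant of an octonion algebra, and it follows quickly that $\Sha(\C(X),G_2)$ is infinite for these particular threefolds. This argument says nothing about rational varieties, which have no unramified cohomology. It also does not reach the types $A$ and $C$, where the split simply connected groups have no torsors. Our second theorem covers all types.

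\begin{theorem}\label{thm:types}
Let $E_1,E_2,E_3$ be complex elliptic curves whose $j$-invariants are algebraically independent over $\Q$, and let $K=\C(E_1\times E_2\times E_3)$. For every irreducible reduced root system $\Phi$, there is a simply connected $K$-group $G$ of type $\Phi$ for which $\Sha(K,G)$ is infinite. In type $A$ one can take $G=\SL_1(B)$ for a central simple algebra $B$.
\end{theorem}

In other words, the Hasse--Schilling norm theorem can have an infinite defect over a threefold. For good reduction the answer depends on the type. We regard $A_1$ as $C_1$.

\begin{theorem}\label{thm:good}
Let $\Phi$ be an irreducible reduced root system.
\begin{enumerate}
\item\label{it:good-inf} Suppose that $\Phi$ is not $C_m$ with $m$ odd. Over the field $K$ of Theorem \ref{thm:types}, infinitely many pairwise non-isomorphic simply connected groups of type $\Phi$ have good reduction at every discrete valuation.
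\item\label{it:good-fin} Suppose that $\Phi=C_m$ with $m$ odd. For any smooth complex threefold $U$, only finitely many simply connected $\C(U)$-groups of type $\Phi$ have good reduction along all prime divisors of $U$.
\end{enumerate}
\end{theorem}

The new geometric input behind these results is that infinitely many unramified classes can be multiples of one and the same Brauer class.

\begin{theorem}\label{thm:key}
Let $A=E_1\times E_2\times E_3$ be as in Theorem \ref{thm:types} and let $\ell$ be a prime. There is an Azumaya algebra $D$ of degree $\ell$ on $A$ such that infinitely many elements of $H^3_{nr}(A,\Z/\ell)$ have the form $[D]\cup(t)$ with $t\in\C(A)^\ast$. For $\ell=2$, the class $[D]$ is split by an \'etale double cover of $A$.
\end{theorem}

The algebra $D$ is the period-index obstruction of a family of genus one curves; cf.\ \cite{ONeil}. The linear equivalence between the hyperflexes of such a curve and a multiple of a hyperplane section shows that certain isogenies send cycles to cycles which become divisible by $\ell$ on the Severi--Brauer scheme of $D$. We then prove that one of these isogenies has infinite image on $\CH^2/\ell$. For this step we adapt the method of Nori \cite{Nori} and Bloch--Esnault \cite{BE}, as developed in \cite{Schoen,RS,Totaro,Diaz}, to cycles of the kind studied in \cite{BST}.

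To pass to a rational function field, we realize the classes of Theorem \ref{thm:key} as residues along a single divisor. A quaternion algebra absorbs this ramification, in the manner of Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. The resulting torsors are distinguished by degenerating the algebra to a split one, an idea of Schreieder \cite{Sch19}. The reduction from arbitrary to rational function fields by an extension of odd degree is taken from \cite{AS}.

Our examples need an algebraically closed ground field, so they do not contradict the conjectures over finitely generated fields. We do not know whether Theorem \ref{thm:main}\eqref{it:four} holds for $\C(x_1,x_2,x_3)$.

Standard facts are collected in \S\ref{sec:prelim}. The hyperflex correspondence is studied in \S\ref{sec:corr} and the non-divisibility of our cycles in \S\ref{sec:nondiv}. The groups over rational function fields are built in \S\ref{sec:construction}, and \S\ref{sec:main} deduces the theorems above.

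\subsection{Notation}
All fields contain an algebraically closed field of characteristic zero. We fix compatible roots of unity and omit Tate twists. A discrete valuation is non-trivial and of rank one; it is automatically trivial on every algebraically closed subfield. A $K$-group has good reduction at $v$ if its base change to $K_v$ extends to a reductive group scheme over the valuation ring. We write $\pf{a_1,\dots,a_n}$ for the Pfister form $\bigotimes_i\langle1,-a_i\rangle$ and $I^n$ for the powers of the fundamental ideal of the Witt ring.

\section{Preliminaries}\label{sec:prelim}
In this section, $k$ is an algebraically closed field, $X$ is a smooth projective $k$-variety and $q\geq2$ is an integer.

\subsection{Unramified cohomology}
We refer to \cite{BO,CT95}. The subgroup $H^i_{nr}(X,\Z/q)$ of $H^i(k(X),\Z/q)$ consists of the classes that come from every local ring of $X$. It depends only on $k(X)/k$, it is preserved by restriction and corestriction along finite extensions, and it vanishes for $i>0$ if $X$ is rational. There is an exact sequence
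\begin{equation}\label{eq:BO}
H^3(X,\Z/q)\longrightarrow H^3_{nr}(X,\Z/q)\overset{d}{\longrightarrow}\CH^2(X)/q\longrightarrow H^4(X,\Z/q),
\end{equation}
compatible with flat pullback. So $d$ has finite kernel and cokernel. If $Z\subset X$ is closed of codimension two, then any $\lambda\in H^3(X\setminus Z,\Z/q)$ defines an unramified class, which $d$ sends, up to sign, to the residue of $\lambda$ along $Z$; see also \cite[Lemma 7.13]{Sch23}.

\begin{lemma}\label{lem:local}
Let $n=\dim X$, and let $M\supset k(X)$ be a complete discretely valued field whose valuation is non-trivial on $k(X)$. Then every $\xi\in H^n_{nr}(X,\Z/q)$ vanishes over $M$.
\end{lemma}
\begin{proof}
Let $x\in X$ be the centre of the valuation, and let $R$ and $\kappa$ be its ring and its residue field. The class $\xi$ lifts to $H^n(\mathcal O_{X,x},\Z/q)$. The map from this group to $H^n(R,\Z/q)=H^n(\kappa,\Z/q)$ factors through $H^n(k(x),\Z/q)$, which is zero because $x$ is not the generic point.
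\end{proof}

\subsection{Cycles of codimension two}
Let $\cG(X)$ be the maximal torsion-free quotient of the group $B^2(X)$ of codimension two cycles modulo algebraic equivalence. Algebraically trivial cycles form a divisible subgroup of $\CH^2(X)$. Hence $B^2(X)$ is a direct summand of $\CH^2(X)$ with $B^2(X)/q=\CH^2(X)/q$. Its $q$-torsion is finite by \cite[\S18]{MS}, and a torsion group with finite $q$-torsion is finite modulo $q$. Therefore,
\begin{equation}\label{eq:G}
\CH^2(X)/q\longrightarrow\cG(X)/q\quad\text{is surjective with finite kernel.}
\end{equation}
If $\psi$ is an isogeny of abelian varieties, then $\psi_\ast\psi^\ast$ and $\psi^\ast\psi_\ast$ act on $\cG$ as multiplication by $\deg\psi$. In particular, $\psi_\ast$ is injective on $\cG$.

\subsection{Specialization}
For a field $F$, let $F\pui=\bigcup_NF((\varpi^{1/N}))$ be the field of Puiseux series. It has the same absolute Galois group as $F$, so that
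\begin{equation}\label{eq:puiseux}
H^i(F,\Z/q)=H^i(F\pui,\Z/q).
\end{equation}
If $k_0\subset F$ is algebraically closed, then so is $k_0\pui$, and this field is linearly disjoint from $F$ over $k_0$.

The next lemma is due to Gabber \cite[Appendice]{CT02}. For a version in refined unramified cohomology, see \cite[Theorem 4.3 and proof of Theorem 6.2]{AZ}.

\begin{lemma}\label{lem:gabber}
Let $k_0\subset k$ be algebraically closed fields, let $E$ be an elliptic curve over $k$ with $j(E)\notin k_0$, and let $\alpha\in H^1(E,\Z/q)$ have order $q$. For any $k_0$-variety $Y$, the map
$$H^i(k_0(Y),\Z/q)\longrightarrow H^{i+1}(k(E\times Y_k),\Z/q),\qquad\xi\longmapsto\alpha\cup\xi,$$
is injective.
\end{lemma}
\begin{proof}
An extension of algebraically closed ground fields is injective on the cohomology of function fields. So we may replace $k$ first by the algebraic closure of $k_0(j(E))$ and then by $k_0\pui$, in such a way that $E$ becomes the Tate curve $\Gm/\varpi^\Z$. As the modular curve $Y_1(q)$ is irreducible, we can choose the embedding so that $\alpha$ is the class of the cover $\Gm/\varpi^{\frac1q\Z}\to\Gm/\varpi^\Z$ given by the $q$-th power.

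Put $\Omega=k_0(Y)(u)\pui$. The $x$-coordinate of the point $u\in E(\Omega)$ reduces to $u/(1-u)^2$, which is transcendental over $k_0(Y)$. This point therefore defines an embedding $k(E\times Y_k)\subset\Omega$, under which $\alpha\cup\xi$ becomes $(u)\cup\xi$. By \eqref{eq:puiseux}, we recover $\xi$ as the residue at $u=0$.
\end{proof}

\subsection{Torsors and quadratic forms}\label{subsec:torsors}
We use the following results over a field $F$.
\begin{enumerate}[label=(\textbf{T\arabic*})]
\item\label{T1} Let $D$ be a central simple algebra of prime degree $\ell$ with Severi--Brauer variety $X_D$. Then
$$D^\ast\xrightarrow{\Nrd}F^\ast\xrightarrow{[D]\cup-}H^3(F,\Z/\ell)\longrightarrow H^3(F(X_D),\Z/\ell)$$
is exact; see \cite[Theorem 12.2]{MS} for the first spot and \cite[Theorem 4.1]{Peyre} with \cite[8.7.2]{MS} for the second. Moreover, $H^1(F,\SL_m(D))=F^\ast/\Nrd(D^\ast)$ for all $m\geq1$.
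\item\label{T2} An absolutely almost simple, simply connected group $G$ has a Rost invariant $H^1(F,G)\to H^3(F,\Q/\Z)$. A homomorphism of such groups multiplies it by an integer, the Rost multiplier. The Rost invariant of $\SL_m(D)$ is $t\mapsto\pm[D]\cup(t)$. Torsors under the split group $G_2$ are classified by their Rost invariants, which are the symbols in $H^3(F,\Z/2)$. See \cite{GMS} and \cite[\S\S31, 33]{KMRT}.
\item\label{T3} There are isomorphisms $e_n\colon I^n/I^{n+1}\to H^n(F,\Z/2)$ which send Pfister forms to symbols \cite{OVV,Voe}. A Pfister form is hyperbolic if its symbol vanishes, and $I^{n+1}=0$ if $F$ has cohomological dimension at most $n$. Scharlau transfers preserve $I^n$ and correspond under $e_n$ to corestriction; see \cite{EKM}.
\item\label{T4} A hermitian form over a quadratic \'etale algebra, or over a quaternion algebra with its canonical involution, is determined by its trace form $x\mapsto h(x,x)$ (Jacobson's theorem). The torsors under the special unitary group of a hyperbolic form over a quadratic \'etale algebra are the hermitian forms of the same rank and trivial discriminant, and their Rost invariant is $e_3$ of the trace form; see \cite[\S\S29, 31]{KMRT}.
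\end{enumerate}
Finally, for the classical groups that occur below, an isomorphism of groups implies that the underlying forms are similar \cite[\S26]{KMRT}.

\section{Correspondences}\label{sec:corr}
We work over an algebraically closed field and fix a prime $\ell$.

\begin{proposition}\label{prop:flex}
Let $Y$ be an abelian threefold, let $E\subset Y$ be an elliptic curve, and let $\psi\colon Y\to P:=Y/E[\ell]$ be the quotient map. There is a Severi--Brauer scheme $\pi\colon X\to P$ of relative dimension $\ell-1$ such that both maps
$$\pi^\ast\psi_\ast\colon\CH^2(Y)/\ell\longrightarrow\CH^2(X)/\ell,\qquad\psi^\ast\colon\CH^2(P)/\ell\longrightarrow\CH^2(Y)/\ell$$
have finite image. If $\ell=2$, then $\pi$ has a section over an \'etale double cover of $P$.
\end{proposition}
\begin{proof}
Consider the genus one fibration $p_Y\colon Y\to S:=Y/E$. The map $y\mapsto\mathcal O(\ell\cdot(y))$ identifies $P$ with $\Pic^\ell_{Y/S}$. Let $p_X\colon X\to S$ be the scheme of effective divisors of degree $\ell$ in the fibres of $p_Y$. The Abel--Jacobi map $\pi\colon X\to P$ is a Severi--Brauer scheme of relative dimension $\ell-1$.

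The smooth variety $X\times_SY$ contains the universal divisor $\mathcal D$ and the divisor $\mathcal H:=X\times_PY$. Let $x\in X$ be a closed point, and choose $y$ with $\ell\cdot(y)\sim\mathcal D_x$. The elements of $E[\ell]$ add up to zero, and so
$$\mathcal H_x=\sum_{\tau\in E[\ell]}(y+\tau)\sim\ell^2\cdot(y)\sim\ell\cdot\mathcal D_x.$$
By the see-saw principle, $\mathcal H\sim\ell\mathcal D+\pr_X^\ast\mathcal M$ for a divisor $\mathcal M$ on $X$. We let this relation act in both directions. For $w\in\CH^2(Y)$ and $c\in\CH_1(X)$, base change and the projection formula give the congruences modulo $\ell$
\begin{align*}
\pi^\ast\psi_\ast w&=\pr_{X\ast}(\mathcal H\cdot\pr_Y^\ast w)\equiv\mathcal M\cdot p_X^\ast p_{Y\ast}w,\\
\psi^\ast\pi_\ast c&=\pr_{Y\ast}(\mathcal H\cdot\pr_X^\ast c)\equiv p_Y^\ast p_{X\ast}(\mathcal M\cdot c).
\end{align*}
Thus, modulo $\ell$, the map $\pi^\ast\psi_\ast$ factors through the finite group $\Pic(S)/\ell$, and $\psi^\ast\pi_\ast$ factors through $\CH_0(S)/\ell=\Z/\ell$. By Tsen's theorem, $\pi_\ast\colon\CH_1(X)\to\CH_1(P)=\CH^2(P)$ is surjective. This proves both finiteness assertions.

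If $\ell=2$, pick $0\neq\tau\in E[2]$. Then $y\mapsto(y)+(y+\tau)$ defines a morphism $Y/\langle\tau\rangle\to X$ whose composite with $\pi$ is an isogeny of degree two followed by a translation.
\end{proof}

For a product $A=E_1\times E_2\times E_3$ of elliptic curves, we define the trilinear part of $\cG(A)$ as
$$\cT(A):=\{z\in\cG(A)\mid(m_1\times m_2\times m_3)_\ast z=m_1m_2m_3\,z\ \text{ for all }m_i\geq1\}.$$
This is a saturated subgroup of $\cG(A)$, and pushforward along a product of isogenies preserves trilinear parts. Let $\iota_i$ be the involution of $A$ given by $-1$ on the $i$-th factor, and put
\begin{equation}\label{eq:e}
e:=(1-\iota_{1\ast})(1-\iota_{2\ast})(1-\iota_{3\ast}).
\end{equation}
Then $e(\cG(A))\subset\cT(A)$. Indeed, if $\Gamma_m\subset E_i\times E_i$ is the graph of multiplication by $m$, then the divisors $\Gamma_m-\Gamma_{-m}$ and $m(\Gamma_1-\Gamma_{-1})$ have the same cohomology class, so they are algebraically equivalent.

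\begin{corollary}\label{cor:flex}
Let $f_i\colon E_i\to E_i'$ be isogenies of degree $\ell$ for $i=1,2$, and let $f=f_1\times f_2\times\id\colon A\to A':=E_1'\times E_2'\times E_3$. Suppose that $f_\ast\cT(A)$ has infinite image in $\cG(A')/\ell$. Then there is a Severi--Brauer scheme $\pi\colon X\to A'$ as in Proposition \ref{prop:flex} such that $\pi^\ast$ has infinite kernel on $H^3_{nr}(A',\Z/\ell)$.
\end{corollary}
\begin{proof}
Let $\hat f_1\colon E_1'\to E_1$ be the dual isogeny, and choose generators $\tau_1$ of $\ker\hat f_1$ and $\tau_2$ of $\ker f_2$. Let
$$\kappa\colon E_1'\times E_2\times E_3\longrightarrow Y$$
be the quotient by $(\tau_1,\tau_2,0)$. Both $E_1'$ and $E_2$ embed into $Y$. There are isogenies $\psi_1\colon Y\to A'$ and $\psi_2\colon Y\to A$ with
$$\psi_1\kappa=\ell\times f_2\times\id,\qquad\psi_2\kappa=\hat f_1\times\ell\times\id,$$
and their kernels are $E_1'[\ell]$ and $E_2[\ell]$. So Proposition \ref{prop:flex} applies to both. Let $\pi$ be the Severi--Brauer scheme attached to $\psi_1$.

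Let $z\in\cT(A)$ and put $z'=\kappa_\ast(f_1\times\id\times\id)_\ast z$. Trilinearity gives
$$\psi_{2\ast}z'=\ell^2z=\psi_{2\ast}\psi_2^\ast z,\qquad\psi_{1\ast}z'=\ell f_\ast z.$$
The first equality shows that $z'=\psi_2^\ast z$. By Proposition \ref{prop:flex}, for all $z$ in a subgroup of finite index in $\cT(A)$ we have $\psi_2^\ast z=\ell w$ with $w\in\cG(Y)$. As $\cG(A')$ is torsion-free, the second equality then gives $f_\ast z=\psi_{1\ast}w$. Hence $\psi_{1\ast}$ has infinite image in $\cG(A')/\ell$, and so also in $\CH^2(A')/\ell$.

Since $\pi^\ast\psi_{1\ast}$ has finite image, $\pi^\ast$ has infinite kernel on $\CH^2(A')/\ell$. The maps $d$ in \eqref{eq:BO} for $A'$ and $X$ have finite kernels and cokernels, and the assertion follows.
\end{proof}

\section{Non-divisibility results}\label{sec:nondiv}
Our aim here is to verify the hypothesis of Corollary \ref{cor:flex}. Let $b_1,b_2,b_3$ be indeterminates and let $k$ be an algebraic closure of $\C(b_1,b_2,b_3)$. Let $k_i\subset k$ be the algebraic closure of $\C(b_i)$, and put
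$$\Pi:=\Gal(k/k_1k_2k_3)\ \subset\ \Pi_0:=\Gal(k/\C(b_1,b_2,b_3)).$$
The subgroup $\Pi$ is normal, with quotient $\prod_i\Gal(k_i/\C(b_i))$.

For $b\neq\pm1$, let $E(b)$ be the smooth projective model of $v^2=u^4-2bu^2+1$. We take a point with $v=0$ as origin, so that $v\mapsto-v$ is the inversion. The $j$-invariant of $E(b)$ is a non-constant rational function of $b$. We put $E_i=E(b_i)$ and $A=E_1\times E_2\times E_3$. The variety $A$ and the involutions $\iota_i$ are defined over $\C(b_1,b_2,b_3)$. All isogenies from or to $E_i$ are defined over $k_i$, and $\Pi$ acts trivially on the cohomology of products of curves isogenous to the $E_i$.

\subsection{A cycle and its monodromy}
Consider the matrix
$$M=\begin{pmatrix}1&b_3&b_2\\b_3&1&b_1\\b_2&b_1&1\end{pmatrix},\qquad\Delta:=\det M=1+2b_1b_2b_3-b_1^2-b_2^2-b_3^2,$$
and its adjugate $M^\ast$. Put $w_i=\sum_jM^\ast_{ij}x_j^2$, and let $C\subset\CP^2$ be the quartic $\sum_ix_i^2w_i=0$. It is smooth whenever $\Delta\neq0$ and all $b_i\neq\pm1$. The involutions $\nu_i\colon x_i\mapsto-x_i$ generate a group $V\simeq(\Z/2)^2$. The quotient $C/V$ is the conic with matrix $M^\ast$, and $C\to C/V$ is branched at three pairs of points $p_i,p_i'$, with inertia $\nu_i$.

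The adjugate of $M^\ast$ is $\Delta M$. Completing the square, we find on $C$ the identity
$$w_1^2=-\Delta\,(x_2^4-2b_1x_2^2x_3^2+x_3^4).$$
Fix $\delta=\sqrt{-\Delta}$. Then $(u,v)=(x_2/x_3,\,w_1/(\delta x_3^2))$ identifies $C/\nu_1$ with $E_1$. By cyclic permutation we get a morphism $C\to A$. It identifies the spaces $H^1(E_i)$, rationally, with the eigenspaces of the three non-trivial characters of $V$ on $H^1(C)$, and so it induces an isogeny $JC\to A$. With $e$ as in \eqref{eq:e}, define the cycle $z:=e[C]$ on $A$. Changing the sign of $\delta$ composes $C\to A$ with $\iota_1\iota_2\iota_3$. Hence, on the level of cycles,
$$\sigma z=\chi(\sigma)z\quad\text{for }\sigma\in\Pi_0,\qquad\text{where }\chi(\sigma):=\sigma(\delta)/\delta.$$

The operator $e$ kills $H^4(A,\Z_\ell)$, so $z$ is homologically trivial. Thus there is a class $\lambda\in H^3(A\setminus|z|,\Z_\ell)$ with residue $z$. It is unique up to the subgroup $H^3(A,\Z_\ell)$.

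\begin{lemma}\label{lem:johnson}
Some $\sigma\in\ker\chi$ acts trivially on $H^3(A,\Z_\ell)$ and does not fix $\lambda$.
\end{lemma}
\begin{proof}
We use the link between the Ceresa cycle and the Johnson homomorphism; cf.\ \cite{Hain}. Spread everything out over a connected complex variety $B$, \'etale over $\mathbb A^3$, over which $\delta$, the origins and the six branch points are defined, and over which the curves $C$ and the pairs $(A,|z|)$ form topological fibre bundles. By the comparison theorem, it is enough to find a loop in $B$ with the stated properties in singular cohomology.

Choose disjoint discs in the sphere $C/V$, one containing exactly the branch points $p_1,p_2$ and the other exactly $p_1',p_2'$. The preimage of each disc is connected of Euler characteristic zero, so it is an annulus. Let $\gamma,\gamma'$ be the cores of these annuli. Over the complement of the discs the monodromy group is $\langle\nu_3\rangle$, and the preimage consists of two surfaces $C',C''$, each of genus one with two boundary circles. So $\gamma,\gamma'$ is a bounding pair. The squares of the Dehn twists along the boundaries of the discs lift to the squares of the Dehn twists $T_\gamma$ and $T_{\gamma'}$.

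The map $B\to M_{0,6}$ is dominant. Indeed, three general pairs of points on a plane conic span three lines, which can be taken as coordinate lines; after rescaling the coordinates, the matrix of the conic is proportional to some $M^\ast$. The image of $\pi_1(B)$ in $\pi_1(M_{0,6})$ therefore has finite index. Lifts of mapping classes to $C$ commute with $V$ and are unique up to $V$. It follows that some loop in $B$ has monodromy $(T_\gamma T_{\gamma'}^{-1})^m$ on $C$, with $m\neq0$.

This loop acts trivially on $H^1(C)$, so the family of tori $A$ is trivial along it. Write $\Theta\in H_3(A,\Q)=\bigwedge^3H_1(C,\Q)$ for the class swept out by $C$. As $\lambda$ is dual to a chain with boundary $z$, the loop changes $\lambda$ by the dual of $\pm e\Theta$. Modulo $H_1\wedge[C]$, the class $\Theta$ is the value of the Johnson homomorphism, and by \cite{Jo80,Jo83} this value is $\pm m\,\omega'\wedge[\gamma]$. Here $\omega'$ and $\omega''$ denote the symplectic bivectors of a handle in $C'$ and in $C''$. Since $[C]\wedge[\gamma]=(\omega'+\omega'')\wedge[\gamma]$, we obtain
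$$\Theta\equiv\pm\tfrac m2\,(\omega'-\omega'')\wedge[\gamma]\pmod{H_1\wedge[C]}.$$
The involutions $\nu_1,\nu_2$ exchange $C'$ and $C''$ and reverse $\gamma$. So the non-zero class on the right is $V$-invariant. The $V$-invariant part of $\bigwedge^3H_1(C,\Q)$ is $H_1(E_1)\otimes H_1(E_2)\otimes H_1(E_3)$, and $e$ is eight times the projection onto it. As $H_1\wedge[C]$ has no invariants, $e\Theta\neq0$.
\end{proof}

For $\beta\in k_1\setminus\C$, let $\chi_\beta\colon\Pi\to\{\pm1\}$ be the character of $\sqrt{\Delta(\beta,b_2,b_3)}$.

\begin{lemma}\label{lem:characters}
The characters $\chi_\beta$ are non-trivial and pairwise distinct.
\end{lemma}
\begin{proof}
The equations $\Delta(\beta,b_2,b_3)=0$ define pairwise distinct smooth conics in the $(b_2,b_3)$-plane over $k_1$. In this plane, the extension $k_1k_2k_3/k_1(b_2,b_3)$ ramifies only along lines parallel to the axes. So neither one of these polynomials nor a product of two distinct ones is a square in $k_1k_2k_3$.
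\end{proof}

Put $H:=\bigotimes_iH^1(E_i,\Z_\ell)\subset H^3(A,\Z_\ell)$. For $\sigma\in\Pi\cap\ker\chi$, let $c(\sigma):=\sigma\lambda-\lambda$. This is a continuous homomorphism to $H^3(A,\Z_\ell)$ which does not depend on the choice of $\lambda$, and
\begin{equation}\label{eq:conj}
c(\tau\sigma\tau^{-1})=\chi(\tau)\,\tau c(\sigma)\qquad\text{for all }\tau\in\Pi_0.
\end{equation}

\begin{lemma}\label{lem:open}
The image of $c$ contains $\ell^rH$ for some $r\geq0$.
\end{lemma}
\begin{proof}
The class $\lambda+\iota_i\lambda$ has residue zero, so it is fixed by $\Pi$. Hence each $\iota_i$ acts by $-1$ on the image of $c$, which is thus contained in $H$. By \eqref{eq:conj}, the image is a $\Pi_0$-stable $\Z_\ell$-submodule. The representation $H\otimes\Q_\ell$ is irreducible, because $\Gal(k_i/\C(b_i))$ acts on $H^1(E_i,\Z_\ell)$ through an open subgroup of $\SL_2(\Z_\ell)$. It remains to show that $c\neq0$.

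Suppose that $c=0$. By Lemma \ref{lem:characters}, there is $\tau\in\Pi$ with $\chi(\tau)=-1$. Then $\lambda':=\lambda-\tau\lambda$ is the unique class with residue $2z$ on which $\Pi$ acts through $\chi$. As $\Pi$ is normal, the whole of $\Pi_0$ acts on $\lambda'$ through $\chi$. Since $2\lambda-\lambda'$ lies in the torsion-free group $H^3(A,\Z_\ell)$, this contradicts Lemma \ref{lem:johnson}.
\end{proof}

\subsection{Pushforward along isogenies}
\begin{proposition}\label{prop:infinite}
Let $r$ be as in Lemma \ref{lem:open} and let $N=r+3$. For $i=1,2$, let $f_i\colon E_i\to E_i'$ be a cyclic isogeny of degree $\ell^N$, and let $f=f_1\times f_2\times\id\colon A\to A'$. Then $f_\ast\cT(A)$ has infinite image in $\cG(A')/\ell^N$.
\end{proposition}
\begin{proof}
As $E_1$ has no complex multiplication, there are infinitely many $\beta\in k_1\setminus\C$ with an isogeny $E(\beta)\to E_1$ of degree prime to $\ell$. For each such $\beta$, some automorphism of $k$ preserves $k_1k_2k_3$ and takes $(b_1,b_2,b_3)$ to $(\beta,b_2,b_3)$. We transport $z$ and $\lambda$ by this automorphism and push them forward to $A$ along the isogeny, which is an isomorphism on $\ell$-adic cohomology. We obtain a cycle $z_\beta$ whose class lies in $\cT(A)$ and a class $\lambda_\beta$ with residue $z_\beta$. The group $\Pi$ acts on $z_\beta$ through $\chi_\beta$, and the image of
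$$c_\beta\colon\ker\chi_\beta\longrightarrow H,\qquad\sigma\longmapsto\sigma\lambda_\beta-\lambda_\beta,$$
contains $\ell^rH$, with the same $r$ for all $\beta$. By \eqref{eq:G}, it is enough to show that the cycles $f_\ast z_\beta$ are pairwise distinct in $\CH^2(A')/\ell^N$.

Suppose that $f_\ast z_\beta$ and $f_\ast z_{\beta'}$ agree in this group, with $\beta\neq\beta'$. By \eqref{eq:BO}, the image of $f_\ast(\lambda_\beta-\lambda_{\beta'})$ in $H^3(k(A'),\Z/\ell^N)$ comes from $H^3(A',\Z/\ell^N)$, and so it is fixed by $\Pi$. Lemma \ref{lem:characters} provides $\tau\in\Pi$ with $\chi_\beta(\tau)=-1$ and $\chi_{\beta'}(\tau)=1$. For $\sigma\in\ker\chi_\beta$, put $\sigma'=\sigma^2\tau\sigma^{-2}\tau^{-1}$. By \eqref{eq:conj},
$$c_\beta(\sigma')=4c_\beta(\sigma),\qquad c_{\beta'}(\sigma')=0.$$
Applying $\sigma'-1$, we see that $4\ell^rf_\ast H$ vanishes in $H^3(k(A'),\Z/\ell^N)$.

Since $f_1$ and $f_2$ are cyclic, $f_\ast H$ contains a product $\alpha_1\cup\alpha_2\cup\alpha_3$ of classes on the three factors of $A'$, none of which is divisible by $\ell$. Three applications of Lemma \ref{lem:gabber} show that this product has order $\ell^N$ in $H^3(k(A'),\Z/\ell^N)$. But $\ell^N$ does not divide $4\ell^r$, and we have reached a contradiction.
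\end{proof}

\begin{corollary}\label{cor:infinite}
Over $k$, the hypothesis of Corollary \ref{cor:flex} holds for some isogeny between products of three elliptic curves with algebraically independent $j$-invariants.
\end{corollary}
\begin{proof}
Factor $f_1$ and $f_2$ in Proposition \ref{prop:infinite} into isogenies of degree $\ell$. This writes $f$ as a composite $A=A_0\to A_1\to\dots\to A_N$ of isogenies of the form considered in Corollary \ref{cor:flex}. Suppose that the hypothesis fails for each of them. As $\cT(A_i)$ is saturated in $\cG(A_i)$, the image of $\cT(A_{i-1})$ then lies in the sum of $\ell\cT(A_i)$ and a finitely generated group. By induction, $f_\ast\cT(A)$ lies in the sum of $\ell^N\cT(A_N)$ and a finitely generated group, contrary to Proposition \ref{prop:infinite}.
\end{proof}

\section{Construction}\label{sec:construction}
We now turn unramified classes with a common slot into locally trivial torsors over an arbitrary function field with one more variable. Note first that every complex function field of dimension $n\geq1$ is an extension of odd degree of $\C(x_1,\dots,x_n)$. Indeed, take a hypersurface in $\CP^{n+1}$ as a model, and project from a general point off it or on it, according to the parity of its degree.

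\begin{theorem}\label{thm:construction}
Let $L$ be the function field of a complex variety of dimension $m\geq3$, and let $a\in L^\ast$. Suppose that there is an infinite set $\cU\subset H^m(L,\Z/2)$ of unramified symbols with first entry $a$. Then over every complex function field $K$ of dimension $n=m+1$ there is an absolutely almost simple, simply connected group $G$ with elements $\zeta_\xi\in\Sha(K,G)$, $\xi\in\cU$, such that the twists of $G$ by the $\zeta_\xi$ are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
\emph{Step 1: the quadratic forms.}
The element $a$ is not a square, so it belongs to a transcendence basis of $L/\C$. Let $F\subset L$ be the rational function field generated by this basis. Write $L=F(\theta)$, and let $p\in F[s]$ be the minimal polynomial of $\theta$. For $\xi\in\cU$, write the Pfister form of $\xi$ as $\pf{a}\otimes\rho_\xi$ with an $(m-1)$-fold Pfister form $\rho_\xi$. Define quadratic forms over $F(s)$ by
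$$\varphi'_\xi:=\tr_{L(s)/F(s)}\big(\rho_\xi\otimes\pf{s-\theta}\big),\qquad\varphi_\xi:=\pf{a}\otimes\varphi'_\xi.$$
The dimension $r=2^m[L:F]\geq8$ of $\varphi'_\xi$ does not depend on $\xi$. By \ref{T3}, we have $\varphi'_\xi\in I^m$, $\varphi_\xi\in I^n$ and
$$e_n(\varphi_\xi)=\cores_{L(s)/F(s)}\big(\xi\cup(s-\theta)\big).$$
This class has residue $\xi$ at the closed point $x_0=\{p=0\}$ of $\CP^1_F$. Its residue at infinity is $\cores_{L/F}\xi$, which vanishes because it is unramified and $F$ is rational. It has no residue at any other closed point.

\emph{Step 2: the group and the torsors.}
Let $k=\C\pui$, and write $F_k,L_k$ for the function fields obtained by extending scalars to $k$. As abstract fields, $k\simeq\C$ and so $K_1:=F_k(s)\simeq\C(x_1,\dots,x_n)$. We may therefore view $K$ as an extension of $K_1$ of odd degree. Put
$$g:=p(s)\,p(s-\varpi),\qquad Q:=(a,g)_{K_1},$$
and let $i,j$ be the standard generators of $Q$, with $i^2=a$ and $j^2=g$.

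Let $\eta_0$ be the hyperbolic hermitian form of rank $r$ over $K_1(i)=K_1(\sqrt a)$. Multiplying by $i$ and extending scalars to $Q$, we get the hyperbolic skew-hermitian form $h_0$ of rank $r$ over $Q$. Put $G:=\Spin(h_0)$, a group of type $D_r$. The homomorphism $\SU(\eta_0)\to\SO(h_0)$ lifts to $G$, as $\SU(\eta_0)$ is simply connected.

The hermitian extension $\eta_\xi$ of $\varphi'_\xi$ has trivial discriminant and trace form $\varphi_\xi$. By \ref{T4}, it is an $\SU(\eta_0)$-torsor with Rost invariant $e_3(\varphi_\xi)$, which is zero as $n\geq4$. Let $\zeta_\xi\in H^1(K_1,G)$ be its image. Then $\zeta_\xi$ has trivial Rost invariant, and the corresponding twist of $G$ is $G_\xi=\Spin(\varphi'_\xi\otimes\langle i\rangle)$.

\emph{Step 3: local triviality.}
Every discrete valuation of $K$ restricts to one of $K_1$. So it is enough to show that $\zeta_\xi$ is trivial over the completion $M$ of $K_1$ at a discrete valuation $v$. By \ref{T4}, this is the case whenever $\varphi_\xi$ is hyperbolic over $M$.

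Suppose that $v$ is non-trivial on $F_k$. By Lemma \ref{lem:local}, the class $\xi$ vanishes over each factor of $L_k(s)\otimes_{K_1}M$. Hence $\pf{a}\otimes\rho_\xi$ is hyperbolic there, and $\varphi_\xi$ is hyperbolic over $M$.

Otherwise, $v$ is given by a closed point $x\in\CP^1_{F_k}$. Its residue field has cohomological dimension $n-1$. Thus $I^{n+1}(M)=0$, and an element of $I^n(M)$ is determined by the residue of its invariant $e_n$. If $x\neq x_0$, then $\varphi_\xi$ is hyperbolic over $M$ by Step 1.

Let $x=x_0$. Then $M$ contains $L_k$, and $g$ is a uniformizer. Comparing residues, we find
$$\varphi_\xi\simeq\pf{a,g}\otimes\rho\quad\text{over }M,$$
where $\rho$ is the sum of $\rho_\xi$ and a hyperbolic form, of total dimension $r/2$. The form $\rho$ has trivial discriminant because $m\geq3$. Let $\rho_0$ be the hyperbolic quadratic form of dimension $r/2$, and identify $\eta_0$ with the hermitian extension of $\rho_0\otimes\pf{g}$. By \ref{T4}, the torsor $\eta_\xi$ is induced over $M$ from the $\SO(\rho_0)$-torsor $\rho$.

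Now $h_0=\rho_0\otimes\langle i,-gi\rangle$, and $\langle i,-gi\rangle$ is hyperbolic because $\bar j\,i\,j=gi$. So $\SO(\rho_0)$ preserves two complementary Lagrangians of $h_0$. Being semisimple, it maps into the derived group $\SL_{r/2}(Q)$ of the corresponding Levi subgroup of $G$. Hence $\zeta_\xi$ comes from $H^1(M,\SL_{r/2}(Q))$. The inclusion $\SL_{r/2}(Q)\subset G$ has Rost multiplier one, as $G$ is simply laced, and the Rost invariant of $\SL_{r/2}(Q)$ is injective by \ref{T1} and \ref{T2}. Since $\zeta_\xi$ has trivial Rost invariant, it is trivial over $M$.

\emph{Step 4: degeneration.}
The field $K_1$ is contained in $\Omega:=F(s)\pui$. As $g\equiv p(s)^2$ modulo $\varpi$, the element $g$ is a square in $\Omega$, and so $\Omega$ splits $Q$. Let $\Omega'$ be a factor of $K\otimes_{K_1}\Omega$ of odd degree over $\Omega$. Over $\Omega'$, the form $\langle i\rangle$ is Morita equivalent to a binary form similar to $\pf{a}$, and $G_\xi$ becomes $\Spin(\varphi_\xi)$.

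Suppose that $G_\xi\simeq G_{\xi'}$ over $K$. Then $\varphi_\xi$ and $\varphi_{\xi'}$ are similar over $\Omega'$, so that $e_n(\varphi_\xi)=e_n(\varphi_{\xi'})$ over $\Omega'$. Both classes are defined over $F(s)$, and $H^n(F(s),\Z/2)\to H^n(\Omega',\Z/2)$ is injective by \eqref{eq:puiseux} and the oddness of $[\Omega':\Omega]$. Taking residues at $x_0$, we conclude that $\xi=\xi'$.
\end{proof}

\section{Main results}\label{sec:main}
\subsection{Products of three elliptic curves}
\begin{proof}[Proof of Theorem \ref{thm:key}]
By Corollaries \ref{cor:infinite} and \ref{cor:flex}, there is a product $A'$ of three elliptic curves over the field $k$ of \S\ref{sec:nondiv} with a Severi--Brauer scheme $\pi\colon X\to A'$ of relative dimension $\ell-1$, such that $\pi^\ast$ has infinite kernel on $H^3_{nr}(A',\Z/\ell)$. The $j$-invariants of the factors are algebraically independent. So some isomorphism of fields $k\simeq\C$ carries $A'$ to the given threefold $A$. Let $D$ be the Azumaya algebra of $\pi$. By \ref{T1}, every element of the kernel has the form $[D]\cup(t)$. The assertion for $\ell=2$ is part of Proposition \ref{prop:flex}.
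\end{proof}

In the next two proofs, $K=\C(A)$. For $\ell=2$, we write the generic fibre of $D$ as $(a,a')$, where $K(\sqrt a)$ is the function field of an \'etale double cover of $A$. We fix an infinite set $\Sigma\subset K^\ast$ such that the symbols $\xi_t=(a)\cup(a')\cup(t)$, $t\in\Sigma$, are unramified and pairwise distinct. By Lemma \ref{lem:local}, the forms $\pf{a,a',t}$ are hyperbolic over every completion of $K$.

\begin{proof}[Proof of Theorem \ref{thm:types}]
Let $\Phi=A_{m-1}$. Choose a prime $\ell\mid m$, let $D$ be as in Theorem \ref{thm:key}, and put $G=\SL_{m/\ell}(D)$. If $[D]\cup(t)$ is unramified, then it vanishes over every $K_v$ by Lemma \ref{lem:local}, and so $t$ is everywhere locally a reduced norm by \ref{T1}. Distinct classes $[D]\cup(t)$ give distinct elements of $K^\ast/\Nrd(D^\ast)$. Hence $\Sha(K,G)$ is infinite.

Let $\Phi=C_m$, and let $G$ be the unitary group of the hermitian form $\langle1,\dots,1\rangle$ of rank $m$ over $(a,a')$. The trace forms of $\langle1,\dots,1\rangle$ and $\langle t,1,\dots,1\rangle$ differ by $\pf{a,a',t}$ in the Witt ring. By \ref{T4}, the forms $\langle t,1,\dots,1\rangle$ with $t\in\Sigma$ are distinct elements of $\Sha(K,G)$.

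In the remaining cases, let $G$ be the split simply connected group of type $\Phi$. The inclusions $G_2\subset\Spin_7\subset\Spin_8\subset\Spin_9\subset\cdots$ and $\Spin_8\subset F_4\subset E_6\subset E_7\subset E_8$ have Rost multiplier one \cite{GMS}. The $G_2$-torsor with invariant $\xi_t$ is everywhere locally trivial by \ref{T2}. It therefore induces an element $\zeta_t\in\Sha(K,G)$ with Rost invariant $\xi_t$, and these elements are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
We begin with \eqref{it:good-inf}. Suppose that $\Phi$ is not of type $A$ or $C$, and let $G_t$ be the twist of the split group by $\zeta_t$. It is split over every $K_v$, so it has good reduction. If $G_t$ is split over an extension $M/K$, then $\zeta_t$ reduces over $M$ to a Borel subgroup and is trivial there. Thus $G_t$ is split over $M$ if and only if $\xi_t$ vanishes over $M$. Two Pfister forms of the same dimension with the same splitting fields are isometric, by the subform theorem. So the groups $G_t$ are pairwise non-isomorphic.

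Suppose that $\Phi=C_m$ with $m$ even, and take the unitary groups of the forms $\langle t,1,\dots,1\rangle$ over $(a,a')$. Over each $K_v$ they are isomorphic to the unitary group of $\langle1,\dots,1\rangle$, which has good reduction because $D$ is Azumaya on $A$. As $-1$ is a square, the trace forms are Witt equivalent to $\pf{a,a',t}$. So they are pairwise non-similar.

Suppose that $\Phi=A_{m-1}$ with $m\geq3$. Take the special unitary groups of the hermitian forms $\langle a',t,a't,1,\dots,1\rangle$ of rank $m$ over $K(\sqrt a)$. Their trace forms have Witt class $\pf{a,a',t}+m\pf{a}$. So these hermitian forms become $\langle1,\dots,1\rangle$ over each $K_v$, and the groups have good reduction because $K(\sqrt a)/K$ is unramified. If the forms for $t$ and $t'$ are similar with factor $\mu$, then in the Witt ring
$$\pf{a,a',t}+\langle\mu\rangle\pf{a,a',t'}=m\pf{a,\mu}.$$
The right-hand side lies in $I^3$ and is represented by a form of dimension at most four, so it is zero. Hence $\xi_t=\xi_{t'}$.

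For \eqref{it:good-fin}, a simply connected group of type $C_m$ is attached to an algebra of degree $2m$ with a symplectic involution. As $m$ is odd, this algebra is $M_m(Q)$ for a quaternion algebra $Q$. Good reduction and purity force $[Q]$ to lie in the finite group $\Br(U)[2]$. We claim that $Q$ determines the group. The group is the unitary group of a hermitian form $\langle t_1,\dots,t_m\rangle$ over $Q$. Since $m$ is odd, we can scale the form so that $t_1\cdots t_m$ is a square. Its trace form then differs from that of $\langle1,\dots,1\rangle$ by an element of $I^4(\C(U))=0$, and \ref{T4} proves the claim.
\end{proof}

\subsection{Arbitrary function fields}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For \eqref{it:low}, let $\mu$ be the fundamental group of $G$. Simply connected semisimple $K$-groups have no non-trivial torsors, by Steinberg's theorem if $n\leq1$ and by \cite{CGP,dJHS} if $n=2$. By twisting, $H^1(K,G)\to H^2(K,\mu)$ is injective. Choose a smooth model $U$ of $K$ over which $\mu$ extends to a finite \'etale group scheme. By purity, $\Sha(K,G)$ maps into the image of the finite group $H^2(U,\mu)$.

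Next let $n=3$. Let $L=\C(A)$ with $A$ as in Theorem \ref{thm:key}, and let $F\subset L$ be a rational subfield of finite index. View $K$ as an extension of $F$ of odd degree, and let $L'$ be a factor of $K\otimes_FL$ of odd degree over $L$. The symbols $\xi_t$ remain distinct over $L'$, and they vanish over all its completions. So $\Sha(L',G_2)$ is infinite. By Shapiro's lemma, this set equals $\Sha(K,G)$ for the Weil restriction $G=R_{L'/K}(G_2)$. This proves \eqref{it:three} for $n=3$.

Finally, let $n\geq4$. By Theorem \ref{thm:key}, the hypothesis of Theorem \ref{thm:construction} can be met for $m=3$. If it can be met for $m$, apply Lemma \ref{lem:gabber} with $q=2$, with $k_0=\C$ and with $k$ an algebraic closure of $\C(j)$. The classes $\xi\cup\alpha$, $\xi\in\cU$, are distinct unramified symbols with first entry $a$ on a variety of dimension $m+1$ over $k\simeq\C$. So the hypothesis can be met for all $m\geq3$, and Theorem \ref{thm:construction} with $m=n-1$ gives \eqref{it:four} and the rest of \eqref{it:three}.
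\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As we have just seen, Theorem \ref{thm:construction} applies to $K=\C(x_1,\dots,x_n)$. The twists of $G$ that it provides are pairwise non-isomorphic, and each is isomorphic to $G$ over every completion. So they have good reduction along all prime divisors of any dense open subset of $\CP^n$ over which $G$ extends to a reductive group scheme.
\end{proof}

\end{document}
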